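\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{fullpage}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\sE{\mathscr{E}}
\def\sL{\mathscr{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Integral points of fixed degree over function fields]{A short proof of the asymptotic formula for integral points of fixed degree over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a global function field and let $n>e\geq 2$. Behajaina and Shankar found an asymptotic formula for the number of integral points of degree $e$ over $k$ and of given height in affine $n$-space, apart from three pairs $(n,e)$ for which they gave upper bounds. We give a short proof of their theorem, using nothing deeper than the theorems of Riemann--Roch and Clifford. The idea is to order the extensions of $k$ by the least value of $\deg D+1-\ell(D)$, where $D$ runs over the effective divisors at infinity whose Riemann--Roch space generates the extension. The same proof gives the asymptotic formula for the three remaining pairs, and an expansion with a power-saving error term.
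\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of integral points of given degree and given height over a global function field.

Over number fields, points of bounded height and degree $e$ in $\mathbb{P}^n$ were counted by Schanuel \cite{Sch79} for $e=1$, and in various ranges of $n$ and $e$ by Schmidt \cite{Sch95a}, Gao \cite{Gao95}, Masser and Vaaler \cite{MV07}, and Widmer \cite{Wid09}. For integral points of affine $n$-space, the case $n=1$ is due to Chern and Vaaler \cite{CV01} and Barroero \cite{Bar14}, and a theorem of Widmer \cite{Wid16} covers all $n\geq e+8$.

Over function fields, the projective problem was treated by Thunder and Widmer \cite{TW13} for $n>2e+2$, by Kettlestrings and Thunder \cite{KT15} for $e=2$, and by Thunder \cite{Thu25} for $n>e$. Behajaina and Shankar \cite{BS26} used these results to count integral points. We show that the integral problem can be solved directly, and much more briefly.

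We mostly keep the notation of \cite{BS26}. Let $k$ be an extension of $\F_q(t)$ of finite degree $d$, with full constant field $\F_q$ and algebraic closure $\overline{k}$. Denote by $\sE_e$ the set of extensions $K\subset\overline{k}$ of $k$ of degree $e$, separable or not, with full constant field $\F_q$. For $K\in\sE_e$, let $g_K$ be the genus, $\cO_K$ the integral closure of $\F_q[t]$ in $K$, and $\cM_K^\infty$ the set of poles of $t$ in $K$. With $h$ the absolute logarithmic height, the counting functions are
$$
N_{\cO_k}(n,K,m)=\#\Big\{\alpha\in\cO_K^n \;\Big|\; k(\alpha)=K,\ h(\alpha)=\frac{m}{de}\Big\},
\qquad
N_{\cO_k}(n,e,m)=\sum_{K\in\sE_e}N_{\cO_k}(n,K,m).
$$
Let $s_K$ be the number of places in $\cM_K^\infty$, let $\rho_K$ be the greatest common divisor of their degrees, and let $U_K\subset\N=\{0,1,2,\dots\}$ be the additive monoid generated by these degrees. Throughout, we write
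$$
r=es_k.
$$
Thus $s_K\leq r$, with equality exactly when all places of $\cM_k^\infty$ split completely in $K$. Put
$$
\kappa_n(K)=\frac{\rho_K}{(s_K-1)!}\prod_{w\in\cM_K^\infty}\frac{1-q^{-n\deg w}}{\deg w},
\qquad
S_{\cO_k}(n,e)=\sum_{\substack{K\in\sE_e\\ s_K=r}}\kappa_n(K)\,q^{n(1-g_K)}.
$$
A \emph{quasi-polynomial} is a polynomial in $m$ whose coefficients are periodic functions of $m$.

\begin{thm}\label{thm:main}
Let $n>e\geq 2$. Then the series $S_{\cO_k}(n,e)$ converges, and for positive $m\in U_k$,
\begin{equation}\label{eq:main}
N_{\cO_k}(n,e,m)=S_{\cO_k}(n,e)\,m^{r-1}q^{mn}+O_{k,n,e}\big(m^{r-2}q^{mn}\big).
\end{equation}
Moreover, there is a quasi-polynomial $Q$ of degree at most $r-1$ such that, for all $m\geq1$ and $\varepsilon>0$,
\begin{equation}\label{eq:expansion}
N_{\cO_k}(n,e,m)=Q(m)\,q^{mn}+O_{k,n,e,\varepsilon}\big(q^{(n+e+\varepsilon)m/2}\big).
\end{equation}
\end{thm}

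This contains the main result \cite[Theorem 1.1]{BS26} in full. That theorem asserts the convergence of the series, and \eqref{eq:main} with an additional error term $O(m^{r-1}q^{(n+3)m/2})$ when $(n,e)$ is not $(3,2)$, $(4,3)$ or $(5,4)$. For these three pairs it gives the bounds $O(q^{7m/2})$, $O(q^{(4+\varepsilon)m})$ and $O(q^{(16/3+\varepsilon)m})$, respectively. All three follow from the bound $O(m^{r-1}q^{mn})$ implied by Theorem~\ref{thm:main}. For $k=\F_q(t)$ and odd $q$, the case $(3,2)$ of \eqref{eq:main} is part of \cite[Theorem 1.2]{BS26}. The other two cases of that theorem have $n\leq e$, a range we do not consider.

Theorem \ref{thm:main} comes from two statements about a single invariant of $K$. Let $\cD_K$ be the set of effective divisors of $K$ supported on $\cM_K^\infty$. For a divisor $D$, with Riemann--Roch space $\sL(D)$ of dimension $\ell(D)$, set
$$
\gamma(D)=\deg D+1-\ell(D).
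$$
The maximum of $\gamma(D)$ is the genus. We take a minimum instead. Call $D\in\cD_K$ \emph{generating} if $k(\sL(D))=K$, and define
$$
\gamma_K=\min\{\gamma(D)\mid D\in\cD_K\textrm{ is generating}\}.
$$
The first statement says that few fields have small $\gamma_K$.

\begin{thm}\label{thm:fields}
For every $e\geq1$ and every real $\sigma>e$, the series
$$
Z_e(\sigma)=\sum_{K\in\sE_e}q^{-\sigma\gamma_K}
$$
converges.
\end{thm}

The second is a count in one field, with an error term that decays with $\gamma_K$. For fixed $n$, let
$$
c_K(m)=\sum_{\substack{D\in\cD_K\\ \deg D=m}}\ \prod_{w\in\supp D}\big(1-q^{-n\deg w}\big).
$$

\begin{thm}\label{thm:onefield}
Let $K\in\sE_e$, let $n,m\geq1$, and let $0\leq\sigma\leq n$. Then
$$
N_{\cO_k}(n,K,m)=c_K(m)\,q^{n(m+1-g_K)}+O_{k,n,e}\big(m^{r-1}q^{(n+\sigma)m/2}\,q^{-\sigma\gamma_K}\big).
$$
\end{thm}

To obtain Theorem \ref{thm:main}, we choose $e<\sigma<n$ and sum over $K$. By comparison, the proof in \cite{BS26} handles the fields of large genus by importing the projective counts and class number sums of \cite{Thu25} for $e\geq3$ and of \cite{KT15} for $e=2$. It also imports bounds for the number of extensions of given genus. Theorem \ref{thm:fields}, whose proof is a count of monic polynomials, replaces all of these inputs. We need no case distinction on $n$, $e$ or the characteristic.

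Several of our ideas come from earlier work. Ordering fields by the size of their generators, and counting them through minimal polynomials, is the method of Widmer \cite{Wid09,Wid16} and of Thunder and Widmer \cite{TW13}. The latter also use Clifford's theorem for fields of large genus. Our induction through an intermediate field is in the spirit of Schmidt's count of number fields \cite{Sch95b}, with translations playing the role of his trace normalization. The inclusion--exclusion in Section \ref{sec:onefield} is the one in \cite[Section 3]{BS26}, which draws on \cite{BDW26}. What is new, as far as we know, is the invariant $\gamma_K$, Theorem \ref{thm:fields}, and the error term in Theorem \ref{thm:onefield}. (We know \cite{Thu25} only through the account in \cite{BS26}.)

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts that we use and proves one lemma on intermediate fields. Theorems \ref{thm:fields} and \ref{thm:onefield} are proved in Sections \ref{sec:fields} and \ref{sec:onefield}, and are combined in Section \ref{sec:main}.

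\section{Preliminaries on Function Fields}\label{sec:prelim}

Fix $K\in\sE_e$. We write $D_w$ for the coefficient of a divisor $D$ at a place $w$.

\subsection{Heights and Riemann--Roch spaces}
The pole divisor and the height of a point $\alpha\in K^n$ are
$$
(\alpha)_\infty=\sum_w\max\{0,-\ord_w\alpha_1,\dots,-\ord_w\alpha_n\}\cdot w,
\qquad
h(\alpha)=\frac{\deg(\alpha)_\infty}{de}.
$$
We have $\alpha\in\cO_K^n$ if and only if $(\alpha)_\infty\in\cD_K$. Finitely many elements of $\cO_K$ generate $K$ over $k$, so generating divisors exist. Since the pole divisor of $t$ has degree $de$,
\begin{equation}\label{eq:places}
\sum_{w\in\cM_K^\infty}\deg w\leq de.
\end{equation}
We use three facts from \cite[Lemma 1.4.8 and Theorems 1.4.17, 1.5.17, 1.6.13]{Sti09}, which we state in terms of $\gamma$.
\begin{itemize}
\item (Monotonicity) If $D'\leq D$, then $\gamma(D')\leq\gamma(D)$, that is, $\ell(D)-\ell(D')\leq\deg D-\deg D'$. In particular, $\ell(D)\leq\deg D+1$ when $D\geq0$.
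\item (Riemann--Roch) One has $\gamma(D)\leq g_K$, with equality if $\deg D\geq 2g_K-1$.
\item (Clifford) If $0\leq\deg D\leq2g_K-2$, then $\gamma(D)\geq\frac12\deg D$.
\end{itemize}
The first two show that $0\leq\gamma_K\leq g_K$.

\subsection{Intermediate fields}\label{ss:subfields}
The extension $K/k$ has $O_e(1)$ intermediate fields. Indeed, Galois theory bounds the number of separable ones, and a function field over $\F_q$ has at most one purely inseparable extension of each degree. The explicit bound $e2^{e!}$ is \cite[Lemma 6]{TW13}.

Let $F$ be an intermediate field. The conorm and the norm of divisors are the additive maps given by
$$
\Con(v)=\sum_{w\mid v}e(w|v)\cdot w,
\qquad
\Nm(w)=\frac{\deg w}{\deg v}\cdot v\quad(w\mid v),
$$
where $v$ is a place of $F$, $w$ is a place of $K$, and $e(w|v)$ is the ramification index. The conorm multiplies degrees by $[K:F]$, the norm preserves degrees, and $\Nm(\dv y)=\dv(N_{K/F}\,y)$ for $y\in K^\times$. These facts do not require separability; see \cite[Chapter 7]{Ros02}.

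\begin{lem}\label{lem:descent}
Let $k\subset F\subset K$, let $f=[K:F]$, and let $D\in\cD_K$. There are $B,C\in\cD_F$ with the following properties.
\begin{enumerate}
\item We have $\sL(D)\cap F=\sL(B)$ and $\deg D=f\deg B+\deg C$.
\item Every $\alpha\in\sL(D)$ is a root of a polynomial $X^f+a_1X^{f-1}+\dots+a_f\in F[X]$ with $a_i\in\sL(iB+C)$ for $1\leq i\leq f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the largest divisor of $F$ with $\Con(B)\leq D$, so that $B_v=\min_{w\mid v}\lfloor D_w/e(w|v)\rfloor$. Put $R=D-\Con(B)$ and $C=\Nm(R)$. Then $B,C\in\cD_F$ and $\deg D=f\deg B+\deg C$. An element $x\in F^\times$ lies in $\sL(D)$ exactly when $\Con(-\dv x)\leq D$, that is, when $-\dv x\leq B$. This proves (1).

For (2), take the characteristic polynomial $\prod_\tau(X-\tau(\alpha))$. Here $\tau$ runs over the $F$-embeddings of $K$ in $\overline{k}$, each repeated as often as the inseparable degree of $K/F$. Fix a place $v$ of $F$. Choose $x\in F$ with $\ord_vx=B_v$ and, by weak approximation, $y\in K$ with $\ord_wy=R_w$ for all $w\mid v$. Then $y$ and $xy\alpha$ have no pole above $v$, so they and their conjugates are integral over the valuation ring of $v$. Hence
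$$
\prod_\tau\big(\tau(y)X-\tau(xy\alpha)\big)=N_{K/F}(y)\,\big(X^f+xa_1X^{f-1}+\dots+x^fa_f\big)
$$
has its coefficients in that ring. As $\ord_vN_{K/F}(y)=C_v$, we get $\ord_va_i\geq-iB_v-C_v$.
\end{proof}

\section{Proof of Theorem \ref{thm:fields}}\label{sec:fields}

We argue by induction on $e$. The set $\sE_1$ has one element, so let $e\geq2$ and $\sigma>e$. We attach a triple $(F,B,C)$ to each field $K\in\sE_e$, bound the number of fields with a given triple, and sum over the triples.

\subsubsection*{The triple attached to a field}
Among the generating divisors $D\in\cD_K$ with $\gamma(D)=\gamma_K$, choose one of least degree. It is nonzero because $\sL(0)=\F_q$, so we may pick $w\in\supp D$. Since $\gamma(D-w)\leq\gamma(D)$, the divisor $D-w$ is not generating.

Starting from the proper subfield $k(\sL(D-w))$, adjoin the elements of $\sL(D)$ one at a time, and let $F$ be the last field in this chain that differs from $K$. Then
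$$
\sL(D-w)\subset F,\qquad F=k(\sL(D)\cap F),\qquad K=F(\alpha)\ \textrm{ for some }\alpha\in\sL(D).
$$
Let $f=[K:F]\geq2$, take $B$ and $C$ from Lemma \ref{lem:descent}, and put
$$
u=(f-1)\deg B+\deg C=\deg D-\deg B.
$$
Since $\sL(B)=\sL(D)\cap F$, the divisor $B$ is generating for $F$. Also $\sL(D-w)\subset\sL(B)$, so \eqref{eq:places} gives $\ell(D)\leq\ell(D-w)+\deg w\leq\ell(B)+de$. Therefore
\begin{equation}\label{eq:gain}
\gamma(B)\geq\gamma_F
\qquad\textrm{and}\qquad
\gamma_K=\gamma(D)\geq\gamma(B)+u-de.
\end{equation}
We fix one such triple $(F,B,C)$ for each $K$. Note that $f$ and $u$ depend only on the triple.

\subsubsection*{The fields with a given triple}
Suppose that $K$ has the triple $(F,B,C)$. The $q^{\ell(B)}$ elements of $\alpha+\sL(B)$ lie in $\sL(D)$, and each generates $K$ over $F$. By Lemma \ref{lem:descent}(2), they are roots of polynomials of degree $f$ from a set that depends only on the triple and has at most $\prod_{i=1}^fq^{i\deg B+\deg C+1}$ members. Distinct fields have no common generator over $F$. So the number of fields with this triple is at most $fq^E$, where
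\begin{align*}
E&=\frac{f(f+1)}{2}\deg B+f\deg C+f-\ell(B)\\
&=\frac{f+2}{2}\,(f-1)\deg B+f\deg C+\gamma(B)+f-1\\
&\leq eu+\gamma(B)+e.
\end{align*}
The last step uses $(f+2)/2\leq f\leq e$.

\subsubsection*{Summation over the triples}
By this bound, \eqref{eq:gain}, and $u\geq\deg B+\deg C$, the fields with the triple $(F,B,C)$ contribute
$$
\ll_{k,e,\sigma}\ q^{eu+\gamma(B)}\,q^{-\sigma(\gamma(B)+u)}
\ \leq\ q^{-(\sigma-1)\gamma_F}\,q^{-(\sigma-e)(\deg B+\deg C)}
$$
to $Z_e(\sigma)$. For each $F$, the sum over $B$ and the sum over $C$ are each at most
$$
\sum_{A\in\cD_F}q^{-(\sigma-e)\deg A}=\prod_{v\in\cM_F^\infty}\big(1-q^{-(\sigma-e)\deg v}\big)^{-1}\leq\big(1-q^{e-\sigma}\big)^{-r}.
$$
Since $F\in\sE_{e'}$ for some $e'\leq e-1$, it follows that
$$
Z_e(\sigma)\ll_{k,e,\sigma}\sum_{e'=1}^{e-1}Z_{e'}(\sigma-1).
$$
The right-hand side is finite by induction, because $\sigma-1>e-1$. \qed

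\section{Proof of Theorem \ref{thm:onefield}}\label{sec:onefield}

Implied constants in this section depend only on $k$, $n$ and $e$. Write
$$
\Delta=q^{(n+\sigma)m/2-\sigma\gamma_K},
$$
so that the error term we want is $O(m^{r-1}\Delta)$. We sort the points by their pole divisor $D\in\cD_K$, which has degree $m$. There are at most $(m+1)^{s_K-1}\ll m^{r-1}$ such divisors. In particular, $0\leq c_K(m)\ll m^{r-1}$.

\subsubsection*{Small genus}
Suppose that $m\geq2g_K+de$. A point has pole divisor $D$ exactly when it lies in $\sL(D)^n$ and in none of the sets $\sL(D-w)^n$ with $w\in\supp D$. For $I\subset\supp D$, the divisor $D-\sum_{w\in I}w$ has degree at least $2g_K$ by \eqref{eq:places}. By inclusion--exclusion and Riemann--Roch, the number of points of $K^n$ with pole divisor $D$ is
$$
\sum_{I\subset\supp D}(-1)^{\#I}q^{n(m+1-g_K-\sum_{w\in I}\deg w)}
=q^{n(m+1-g_K)}\prod_{w\in\supp D}\big(1-q^{-n\deg w}\big).
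$$
The sum of these numbers over $D$ is the main term.

It remains to discard the points that do not generate $K$. Each lies in $(\sL(D)\cap F)^n$ for one of the $O(1)$ intermediate fields $F\neq K$. By Lemma \ref{lem:descent}(1), we have $\sL(D)\cap F=\sL(B)$ with $B\geq0$ and $\deg B\leq m/2$. So we discard $O(m^{r-1}q^{nm/2})$ points in all. Finally, $q^{nm/2}\leq\Delta$, because $\gamma_K\leq g_K\leq m/2$.

\subsubsection*{Large genus}
Suppose that $m<2g_K+de$. We show that the main term and $N_{\cO_k}(n,K,m)$ are both $O(m^{r-1}\Delta)$. Put
$$
\lambda=\max\Big\{\gamma_K,\frac{m-de}{2}\Big\}.
$$
As $0\leq\sigma\leq n$, we have $n\lambda\geq\sigma\gamma_K+(n-\sigma)(m-de)/2$, and hence
$$
q^{n(m+1-\lambda)}\ll\Delta.
$$
This bounds the main term, since $g_K\geq\lambda$.

Now let $D$ be the pole divisor of a point counted by $N_{\cO_k}(n,K,m)$. Then $D$ is generating, so $\gamma(D)\geq\gamma_K$. Riemann--Roch and Clifford give $\gamma(D)\geq\min\{g_K,m/2\}\geq(m-de)/2$. Thus $\gamma(D)\geq\lambda$, and the number of points with pole divisor $D$ is at most
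$$
\#\sL(D)^n=q^{n(m+1-\gamma(D))}\ll\Delta.
$$
Summing over $D$ gives $N_{\cO_k}(n,K,m)\ll m^{r-1}\Delta$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first evaluate $c_K(m)$, by the classical partial fraction method for restricted partitions.

\begin{lem}\label{lem:quasi}
For $m\geq1$, the function $c_K(m)$ is a quasi-polynomial of degree at most $s_K-1$. When $\rho_K\mid m$, its coefficient of $m^{s_K-1}$ is $\kappa_n(K)$.
\end{lem}

\begin{proof}
Summing over the coefficient of $D$ at each place separately gives
$$
\sum_{m\geq0}c_K(m)T^m
=\prod_{w\in\cM_K^\infty}\Big(1+\big(1-q^{-n\deg w}\big)\frac{T^{\deg w}}{1-T^{\deg w}}\Big)
=\prod_{w\in\cM_K^\infty}\frac{1-(q^{-n}T)^{\deg w}}{1-T^{\deg w}}.
$$
This rational function is a constant plus finitely many terms $a_{\zeta,j}(1-T/\zeta)^{-j}$, where $\zeta$ is a root of unity and $1\leq j\leq s_K$. Such a term contributes $a_{\zeta,j}\binom{m+j-1}{j-1}\zeta^{-m}$ to $c_K(m)$, which proves the first claim. The value $j=s_K$ occurs exactly for the $\rho_K$ solutions of $\zeta^{\rho_K}=1$, and for each of them
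$$
a_{\zeta,s_K}=\prod_{w\in\cM_K^\infty}\frac{1-q^{-n\deg w}}{\deg w}.
$$
If $\rho_K\mid m$, these solutions satisfy $\zeta^{-m}=1$, and the second claim follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
Since $\gamma_K\leq g_K$ and $n>e$, Theorem \ref{thm:fields} gives
$$
\sum_{K\in\sE_e}q^{-ng_K}\leq Z_e(n)<\infty.
$$
The function $c_K$ and the number $\kappa_n(K)$ depend on $K$ only through the list of degrees of the places in $\cM_K^\infty$. By \eqref{eq:places}, there are finitely many such lists. Hence $S_{\cO_k}(n,e)$ converges, and
$$
Q(m)=\sum_{K\in\sE_e}q^{n(1-g_K)}c_K(m)
$$
is a linear combination of finitely many of the functions $c_K$. By Lemma \ref{lem:quasi}, it is a quasi-polynomial of degree at most $r-1$ for $m\geq1$.

To prove \eqref{eq:expansion}, we may assume that $\varepsilon\leq1$. Take $\sigma=e+\varepsilon/2$, so that $e<\sigma<n$. Summing Theorem \ref{thm:onefield} over $K\in\sE_e$, we obtain
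$$
N_{\cO_k}(n,e,m)=Q(m)\,q^{mn}+O_{k,n,e}\big(Z_e(\sigma)\,m^{r-1}q^{(n+\sigma)m/2}\big).
$$
As $Z_e(\sigma)$ is finite by Theorem \ref{thm:fields}, this gives \eqref{eq:expansion}.

Finally, let $m\in U_k$. Only the fields with $s_K=r$ contribute to the coefficient of $m^{r-1}$ in $Q$. In these fields the places of $\cM_k^\infty$ split completely, so $\rho_K=\rho_k$ divides $m$. By Lemma \ref{lem:quasi},
$$
Q(m)=S_{\cO_k}(n,e)\,m^{r-1}+O_{k,n,e}(m^{r-2}).
$$
With $\varepsilon=1$, the error term in \eqref{eq:expansion} is $O_{k,n,e}(q^{mn})$. Since $r\geq2$, this proves \eqref{eq:main}. \qed

\begin{rmk}
The constant $S_{\cO_k}(n,e)$ is positive. Indeed, by weak approximation and Hensel's lemma, some monic polynomial of degree $e$ over $k$ is Eisenstein at a finite place and has $e$ distinct roots in the completion $k_v$ for every $v\in\cM_k^\infty$. A root of it generates a field $K\in\sE_e$ with $s_K=r$.
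\end{rmk}

\begin{thebibliography}{BDW26}

\bibitem[Bar14]{Bar14}
F.~Barroero, \emph{Counting algebraic integers of fixed degree and bounded height}, Monatsh. Math. \textbf{175} (2014), 25--41.

\bibitem[BDW26]{BDW26}
A.~Behajaina, P.~D\`ebes and M.~Widmer, \emph{Integral specializations of polynomials: Hilbert irreducibility, coprimality, and density}, arXiv:2610.20165 (2026).

\bibitem[BS26]{BS26}
A.~Behajaina and S.~Shankar, \emph{Counting integral points of fixed degree and given height over function fields}, arXiv:2611.19949 (2026).

\bibitem[CV01]{CV01}
S.-J.~Chern and J.~D.~Vaaler, \emph{The distribution of values of Mahler's measure}, J. Reine Angew. Math. \textbf{540} (2001), 1--47.

\bibitem[Gao95]{Gao95}
X.~Gao, \emph{On Northcott's theorem}, Ph.D. thesis, University of Colorado, 1995.

\bibitem[KT15]{KT15}
D.~Kettlestrings and J.~L.~Thunder, \emph{Counting points of given height that generate a quadratic extension of a function field}, Int. J. Number Theory \textbf{11} (2015), 569--592.

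\bibitem[MV07]{MV07}
D.~Masser and J.~D.~Vaaler, \emph{Counting algebraic numbers with large height II}, Trans. Amer. Math. Soc. \textbf{359} (2007), 427--445.

\bibitem[Ros02]{Ros02}
M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem[Sch79]{Sch79}
S.~H.~Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem[Sch95a]{Sch95a}
W.~M.~Schmidt, \emph{Northcott's theorem on heights II. The quadratic case}, Acta Arith. \textbf{70} (1995), 343--375.

\bibitem[Sch95b]{Sch95b}
W.~M.~Schmidt, \emph{Number fields of given degree and bounded discriminant}, Ast\'erisque \textbf{228} (1995), 189--195.

\bibitem[Sti09]{Sti09}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem[Thu25]{Thu25}
J.~L.~Thunder, the 2025 work on projective points of given degree and height over function fields that is cited under this label in \cite{BS26}.

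\bibitem[TW13]{TW13}
J.~L.~Thunder and M.~Widmer, \emph{Counting points of fixed degree and given height over function fields}, Bull. Lond. Math. Soc. \textbf{45} (2013), 283--300; arXiv:1106.0696.

\bibitem[Wid09]{Wid09}
M.~Widmer, \emph{Counting points of fixed degree and bounded height}, Acta Arith. \textbf{140} (2009), 145--168; arXiv:1204.1745.

\bibitem[Wid16]{Wid16}
M.~Widmer, \emph{Integral points of fixed degree and bounded height}, Int. Math. Res. Not. IMRN (2016), no.~13, 3906--3943; arXiv:1309.1944.

\end{thebibliography}

\end{document}
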